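\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\out}{\mathit{out}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Near-Linear Encoding to Formulate\\ Pathfinding Problems for Quantum Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many quantum optimization algorithms take a \emph{Quadratic Unconstrained Binary Optimization} (QUBO) problem as input and spend one qubit per variable. Pathfinding problems can be translated into this format automatically, but the established encodings need $\Omega(n^2)$ variables for a tour through $n$ vertices of a dense graph. We show that a near-linear number suffices once an arbitrarily small relative error is accepted. For every metric \emph{Traveling Salesperson Problem} (TSP) and every $0<\eps\le1$, we construct in deterministic polynomial time a QUBO problem with $O(n\log^5 n/\eps^2)$ variables, auxiliary variables included. Its minimum is at most $1+\eps$ times the optimal tour length, and every assignment can be decoded efficiently into a tour that costs no more than its energy. The encoding never looks up the cost of an individual arc. It certifies whole groups of arcs by matrix scaling, and a system of clocks ensures that the certified arcs can be joined into one path. The result extends to costs of bounded asymmetry, to several paths, to precedence constraints on few vertices, and to the maximization of arbitrary nonnegative directed weights. The exponent of $n$ is optimal under the Exponential Time Hypothesis.
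\end{abstract}

\section{Introduction}\label{sec:intro}

Routing and sequencing tasks ask for cheap paths in a weighted graph under side constraints. Many of them are NP-hard, which makes them natural targets for quantum annealing~\cite{kadowaki} and the \emph{Quantum Approximate Optimization Algorithm} (QAOA,~\cite{farhi}). To use these methods, the task is usually written as a \emph{Quadratic Unconstrained Binary Optimization} (QUBO) problem first.

Rovara, Quetschlich, and Wille~\cite{rovara} automated this step. Their framework takes a graph and a list of constraints and produces a QUBO formulation in a one-hot, domain wall, or binary encoding. However, the resulting formulations are large. For a path through $n$ vertices, the first two encodings start with $n^2$ variables. The third starts with $O(n\log n)$ variables but needs many auxiliary ones to become quadratic. Since a tour is described by $O(n\log n)$ bits, almost all qubits are spent on evaluating it.

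This work proposes an encoding that reduces this overhead to a polylogarithmic factor. For any accuracy $\eps$, it formulates the metric \emph{Traveling Salesperson Problem} (TSP) with
\[
O\bigl(n\log^5 n/\eps^2\bigr)
\]
variables such that every ground state yields a tour within a factor $1+\eps$ of the optimum. No assumption on the dimension or sparsity of the metric is needed, and all coefficients are polynomially bounded integers up to a common factor. To our knowledge, this is the first QUBO formulation of near-linear size that achieves arbitrary accuracy for general metrics. The price is that the formulation is not exact and that a classical decoding step follows the quantum computation.

Section~\ref{sec:background} fixes the notation and reviews earlier work. Section~\ref{sec:motivation} explains the obstacle to small encodings and states the main theorem, which Section~\ref{sec:framework} proves. Section~\ref{sec:cases} applies it to three problems and discusses its limits, and Section~\ref{sec:conclusion} concludes.

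\section{Background}\label{sec:background}

This section introduces the problems considered, collects standard translation steps, and summarizes related work. Logarithms are binary. We assume $n\ge3$ and write $\lambda=\lceil\log n\rceil+1$, so that $3\le\lambda\le n$.

\subsection{Pathfinding Problems}

We consider the complete directed graph on a set $V$ of $n$ vertices with rational arc costs $c(u,v)$, $u\neq v$. A \emph{path} is a sequence $\pi=(v_0,\dots,v_N)$ of distinct vertices, where $N=0$ is allowed. Its cost $c(\pi)$ is the sum of its arc costs. Its \emph{footprint} consists of its first vertex, its last vertex, and its vertex set. We describe the footprint by indicator bits $s_v$, $t_v$, and $x_v$, respectively.

The costs are \emph{dominated} by a metric $d$ on $V$ if
\[
0\le c(u,v)\le d(u,v)\qquad\text{for all }u\ne v .
\]
Distinct vertices may have distance zero, and we assume that $D=\max_{u,v}d(u,v)$ is positive. The costs themselves need not be symmetric or satisfy the triangle inequality. Errors will be measured in $d$, so a small $d$ is preferable.

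\begin{example}\label{ex:costs}
For the metric TSP, take $d=c$. This includes the shortest closed walk that visits every vertex of a connected undirected graph at least once, via the shortest-path metric. If $c$ is asymmetric, satisfies the triangle inequality, and has $c(u,v)\le\rho\,c(v,u)$ throughout, then $d(u,v)=\max\{c(u,v),c(v,u)\}$ is a metric with $c\le d\le\rho c$.
\end{example}

\subsection{QUBO Formulation}

A QUBO problem asks for the minimum of a quadratic function $E(z)$, the \emph{energy}, over binary vectors $z$. We call $E$ a \emph{sound} formulation of a minimization problem if a polynomial-time decoder turns every $z$ into a feasible solution of cost at most $E(z)$. In particular, $\min E\ge\OPT$.

We will first build a \emph{binary system}, that is, integer linear equations $Az=b$ in binary variables together with a linear objective $f$. Suppose that every solution $z$ of the system can be decoded into a feasible solution of cost at most $f(z)$. Suppose also that some feasible solution of cost at most $c_0\ge0$ is known. Let $F$ be the sum of the absolute coefficients of $f$. Then
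\begin{equation}\label{eq:qubo}
E(z)=f(z)+(F+c_0)\,\|Az-b\|^2
\end{equation}
is sound. Indeed, $E(z)\ge c_0$ whenever $Az\ne b$, and the decoder then returns the known solution. Note that \emph{linear equations cost no variables}, however many terms they have.

A \emph{number} is a nonnegative integer stored in binary. An inequality becomes an equation by adding a slack number. We need three further standard steps.

\begin{lemma}\label{lem:tools}
A binary system can express the following.
\begin{enumerate}
\item[(a)] The product of a $k$-bit and a $k'$-bit number, as a linear expression in $O(kk')$ new bits.
\item[(b)] The condition that two lists of $n$ words of $w$ bits agree up to order, with $O(wn\log n)$ new bits.
\item[(c)] An equation in $m$ bits whose coefficients and constant term are below $2^H$ in absolute value, with at most $2H$ new bits and coefficients of magnitude $O(m^2)$.
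\end{enumerate}
The equations used in (a) and (b) have bounded coefficients.
\end{lemma}

\begin{proof}
(a) For bits, $x+y=2z+z'$ forces $z=xy$. Apply this to each pair of digits.

(b) Pad both lists with zero words to a power of two. A Bene\v{s} network with $O(n\log n)$ two-way switches realizes every permutation~\cite{benes}. By (a), a switch with a free control bit takes $O(w)$ bits.

(c) Write the equation as $\sum_{i=0}^m a_iz_i=0$ with $z_0=1$. Let $\ell=\lceil\log(m+2)\rceil$, $\omega=2^\ell$, and $J=\lceil H/\ell\rceil$. Expand $a_i=\sum_{j<J}a_{ij}\omega^j$ with $|a_{ij}|<\omega$, and put $T_j=\sum_ia_{ij}z_i$. The equation holds if and only if there are integer carries with $k_0=k_J=0$ and $T_j+k_j=\omega k_{j+1}$ for $0\le j<J$. Induction gives $|k_j|\le m+1$. Hence $k_j+m+1$ fits into $\ell+1$ bits, and $(J-1)(\ell+1)\le2H$.
\end{proof}

\subsection{Related Work}\label{sec:related}

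Earlier encodings fall into three groups.
\begin{itemize}
\item \emph{Position encodings} use a variable for each pair of a vertex and a position~\cite{lucas,chancellor,rovara}. They are exact and have $\Theta(n^2)$ variables. They remain the standard in recent studies~\cite{gurevich,shuvalov}.
\item \emph{Higher-order encodings} store vertices in binary and need only $O(n\log n)$ variables~\cite{glos,wang}. Their cost functions have logarithmic degree and are not QUBO problems.
\item \emph{Network encodings} are the closest to this work. Friedl, Geg\H{o}, Kab\'odi, and Nemkin~\cite{friedl} represent permutations with $O(n\log^2n)$ QUBO variables using sorting networks. They identify the verification of edges as the obstacle for the TSP. Their formulation of the Hamiltonian cycle problem takes $O(m\log^2n)$ variables for $m$ arcs, which is more than quadratic on dense graphs.
\end{itemize}

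Our construction borrows several ideas. Lemma~\ref{lem:tools}(b) follows the network approach of~\cite{friedl}. Time stamps that exclude subtours go back to Miller, Tucker, and Zemlin~\cite{mtz}, and the patching of subtours to Gilmore and Gomory~\cite{gilmore} and Karp~\cite{karp}. The connection between matrix scaling and matchings is well established~\cite{lsw}. The entropy estimate in Lemma~\ref{lem:scaling} is the one used in optimal transport~\cite{awr}, and short descriptions of near-optimal fractional matchings appear in~\cite{amz}. Lemma~\ref{lem:cover} is a sparse cover in the sense of Awerbuch and Peleg~\cite{ap}. The new elements are the use of scaling certificates inside a QUBO problem and the clock of Lemma~\ref{lem:clock}, which turns certificates for matchings into certificates for paths.

\section{Motivation}\label{sec:motivation}

This section describes why short encodings lose their advantage when they are made quadratic, and how this can be avoided.

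\subsection{Current Bottlenecks and Challenges}

Storing a path and checking that its vertices are distinct takes only $O(n\log^2n)$ variables~\cite{friedl}. The expensive part is the objective. The cost of an arc is an essentially arbitrary function of the binary names of its endpoints. Some functions of $k$ bits need $\Omega(2^{k/2})$ auxiliary variables in every quadratization~\cite{anthony}. Quadratizing such a table separately for each arc therefore takes polynomially many variables per arc.

\begin{example}
For the five-vertex Sequential Ordering Problem studied in~\cite{rovara}, the one-hot encoding is reported to need 58 variables in total. The nominally shorter binary encoding needs 2375.
\end{example}

\subsection{General Idea}

By~\eqref{eq:qubo}, multiplying a vector of numbers by a fixed dense matrix costs only the bits of the input and the output. The $n^2$ matrix entries are stored in the coefficients. We organize the whole evaluation around this operation.

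\begin{enumerate}
\item \emph{Guess a path.} The assignment describes a path and sorts its arcs into classes. The costs of these arcs are never evaluated.
\item \emph{Certify matchings.} For each class, three matrix-vector products prove that its tails can be matched to its heads cheaply in \emph{some} way.
\item \emph{Keep subtours repairable.} These matchings may differ from the guessed arcs and may create cycles. The classes are defined by a clock such that every cycle can be merged with the rest for a small fraction of its length.
\end{enumerate}

This leads to the main result. For a collection $\Pi$ of paths, $c(\Pi)$ and $d(\Pi)$ denote sums over all of its arcs.

\begin{theorem}\label{thm:main}
Let $c$ be dominated by $d$, and let $0<\eps\le1$. Consider the problem of finding $g$ paths of minimum total cost, subject to integer linear equations in their footprint bits and $L$ further bits. Suppose that one feasible solution is known. Then a sound QUBO formulation $E$ with
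\[
O\bigl(g\,n\log^5n/\eps^2+L\bigr)
\]
variables can be computed in deterministic time polynomial in the input size and $1/\eps$. For every feasible solution $\Pi$ with $N$ arcs in total,
\begin{equation}\label{eq:main}
\min_zE(z)\le c(\Pi)+\frac{\eps}{3}\Bigl(2d(\Pi)+\frac{N}{n}D\Bigr).
\end{equation}
Up to a common factor, the coefficients of $E$ are integers bounded by a polynomial in $n$, $g$, $L$, $1/\eps$, and the number and magnitude of the coefficients of the given equations.
\end{theorem}

\section{Proposed Encoding}\label{sec:framework}

We now describe the input of the encoding, its translation into a binary system, and the decoding of the output.

\subsection{Problem Input Interface}

The encoding accesses the costs through a \emph{cluster system}. This is a list of at most $n^2$ sets $C\subseteq V$, with repetitions allowed. Each cluster has a \emph{span} $r_C\in\{1,2,4,\dots\}$ and an integer \emph{ceiling} $a_C$, where $r_C,|a_C|\le2n$ and
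\[
c(u,v)\le a_C\qquad\text{for all distinct }u,v\in C .
\]
An arc $(u,v)$ \emph{fits} $C$ if $u,v\in C$ and $c(u,v)\ge a_C-r_C$. The \emph{volume} of the system is $W=n+\sum_C|C|$. Negative costs are permitted here.

\begin{theorem}\label{thm:core}
Given a cluster system and an integer $M\ge\lambda$, one can compute, in time polynomial in the input size and $M$, a binary system with $O(WM^2)$ variables and the following properties. The variables include footprint bits, and $f$ denotes the objective.
\begin{enumerate}
\item[(i)] Let $\pi$ be a path whose arcs fit clusters $C_1,\dots,C_N$, respectively. Then some solution $z$ has the footprint of $\pi$ and
\[
f(z)\le c(\pi)+\frac{4\lambda}{M}\sum_{i=1}^Nr_{C_i}.
\]
\item[(ii)] From every solution $z$ one can compute in polynomial time a path $\pi$ with the footprint given by $z$ and with $c(\pi)\le f(z)$.
\end{enumerate}
The coefficients of the equations and of $Mf$ are integers bounded by a polynomial in $n$ and $M$.
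\end{theorem}

For dominated costs, suitable clusters come from the usual ball-growing argument~\cite{ap}.

\begin{lemma}\label{lem:cover}
For every $\delta>0$ one can compute in polynomial time at most $n$ subsets of $V$, of total size at most $2n$ and of diameter at most $2\lambda\delta$ each, such that any two vertices at distance at most $\delta$ lie in a common subset.
\end{lemma}

\begin{proof}
Start with $U=V$. While $U$ is nonempty, pick $v\in U$ and let $U_j=\{u\in U:d(u,v)\le j\delta\}$. Take the least $j\ge0$ with $|U_{j+1}|\le2|U_j|$, output $U_{j+1}$, and delete $U_j$ from $U$.

Minimality gives $|U_j|\ge2^j$, so $j+1\le\lambda$, which bounds the diameter. The deleted sets partition $V$, which bounds the number and total size of the outputs. If two vertices are at distance at most $\delta$, consider the first round in which one of them is deleted. Both belong to the set $U_{j+1}$ of that round.
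\end{proof}

\subsection{Automated Constraint Translation}

Fix a cluster system and $M\ge\lambda$. For distinct $u,v\in C$, define the integer \emph{gain}
\[
e_C(u,v)=\Bigl\lfloor M\min\Bigl\{1,\frac{a_C-c(u,v)}{r_C}\Bigr\}\Bigr\rfloor\in\{0,\dots,M\},
\]
and let $e_C(u,u)=0$. Then, for distinct $u,v\in C$,
\begin{align}
c(u,v)&\le a_C-r_C\,e_C(u,v)/M,\label{eq:upper}\\
c(u,v)&\ge a_C-r_C\,(e_C(u,v)+1)/M,\label{eq:lower}
\end{align}
where \eqref{eq:lower} requires that the arc fits $C$. Put
\[
K_C(u,v)=2^{e_C(u,v)},\qquad B=M+\lceil\log(nM)\rceil=O(M).
\]

\subsubsection{Certifying a matching}
Let $X,Y\subseteq C$ with $|X|=|Y|=k\ge1$. The two sets may overlap, and we drop the subscript $C$. A \emph{certificate} consists of nonnegative integers $\alpha_u,y_u$ for $u\in X$ and $\beta_v$ for $v\in Y$ such that
\begin{equation}\label{eq:cert}
\begin{aligned}
\alpha_u\sum_{v\in Y}K(u,v)\beta_v&\le4^B&&(u\in X),\\
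\beta_v\sum_{u\in X}K(u,v)\alpha_u&\le4^B&&(v\in Y),\\
\alpha_u\sum_{v\in Y}e(u,v)K(u,v)\beta_v&\ge4^By_u&&(u\in X).
\end{aligned}
\end{equation}
It is essential that the matrix $K$ does not depend on $X$ and $Y$.

\begin{lemma}\label{lem:scaling}
Let $e^*$ be the maximum of $\sum_{u\in X}e(u,\mu(u))$ over all bijections $\mu:X\to Y$. Every certificate has $\sum_uy_u\le e^*$. Some certificate with $\alpha_u,\beta_v\le2^B$ and $y_u\le M$ has
\[
\sum_uy_u\ge e^*-k(\log n+3).
\]
\end{lemma}

\begin{proof}
For a certificate, $Q_{uv}=\alpha_uK(u,v)\beta_v/4^B$ has row and column sums at most one. The bipartite matching polytope is integral, so some matching has gain at least $\sum Q_{uv}e(u,v)\ge\sum_u y_u$. Gains are nonnegative, so extending this matching to a bijection loses nothing.

For the second claim we use Sinkhorn's theorem~\cite{sinkhorn}: a square matrix with positive entries can be made doubly stochastic by positive row and column factors. Let $P_{uv}=\xi_uK(u,v)\zeta_v$ be doubly stochastic on $X\times Y$. Put $\Phi=\sum_u\log\xi_u+\sum_v\log\zeta_v$, and let $\mu$ attain $e^*$. Since $\log P_{uv}=\log\xi_u+e(u,v)+\log\zeta_v$, we have
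\begin{align*}
\Phi+e^*&=\sum_u\log P_{u\mu(u)}\le0,\\
\Phi+\sum_{u,v}P_{uv}e(u,v)&=\sum_{u,v}P_{uv}\log P_{uv}\ge-k\log k .
\end{align*}
The last step uses that each row has entropy at most $\log k$. Hence $\sum P_{uv}e(u,v)\ge e^*-k\log n$.

Normalize the factors so that $\max_v\zeta_v=1$. As $1\le K(u,v)\le2^M$, each $\xi_u=1/\sum_vK(u,v)\zeta_v$ lies in $[1/(n2^M),1]$. It follows that $\zeta_v=1/\sum_uK(u,v)\xi_u$ lies in the same interval. Thus $2^B\xi_u$ and $2^B\zeta_v$ are at least $M$.

Set $\alpha_u=\lfloor2^B\xi_u\rfloor$ and $\beta_v=\lfloor2^B\zeta_v\rfloor$. Then $(1-2/M)P_{uv}\le Q_{uv}\le P_{uv}$. The total gain of $P$ is at most $kM$, so passing to $Q$ loses at most $2k$. Finally, $y_u=\lfloor\sum_vQ_{uv}e(u,v)\rfloor\le M$ loses at most $k$ more.
\end{proof}

\subsubsection{Controlling subtours}
Let $\pi=(v_0,\dots,v_N)$ be a path, and call $(v_{i-1},v_i)$ arc $i$. Suppose that the arcs are partitioned into \emph{classes}, each with a span in $\{1,2,4,\dots\}$. Write $r_i$ for the span of the class of arc $i$. A \emph{clock} is a sequence of integers $p_0,\dots,p_N$ such that
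\begin{align}
&0<p_i-p_{i-1}\le r_i\quad\text{for }1\le i\le N,\label{eq:tick}\\
&p_i\equiv p_j\pmod{Mr_i}\quad\text{for $i,j$ in the same class.}\label{eq:phase}
\end{align}
A \emph{rewiring} is a permutation $\sigma$ of $\{1,\dots,N\}$ that maps each class to itself. It represents the arcs $(v_{i-1},v_{\sigma(i)})$, which may include loops.

\begin{example}
Let $M=4$, and let five arcs have spans $1,1,4,1,2$. Starting from $p_0=0$ and always advancing to the next multiple of the current span gives $1,2,4,5,6$. Arcs 1 and 4 may share a class, since $1\equiv5\pmod4$. Exchanging their heads cuts off the cycle $(v_1,v_2,v_3)$. This cycle has total span $6$, while undoing the exchange touches only arcs of span $1$.
\end{example}

The next lemma shows that this behavior persists when all classes, on all scales, are rewired at once.

\begin{lemma}\label{lem:clock}
Suppose that a clock exists. From every rewiring $\sigma$ one can compute in polynomial time a rewiring $\sigma'$ whose arcs form a single path with the footprint of $\pi$, such that
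\[
\sum_{i:\ \sigma'(i)\ne\sigma(i)}r_i\ \le\ \frac{2\lambda}{M}\sum_{i=1}^Nr_i .
\]
\end{lemma}

\begin{proof}
Identify the index $i\in\{1,\dots,N+1\}$ with the vertex $v_{i-1}$. Define a permutation $\nu$ by $\nu(i)=\sigma(i)+1$ for $i\le N$ and $\nu(N+1)=1$. The cycle of $\nu$ through $N+1$ and $1$ corresponds to a path from $v_0$ to $v_N$. Call the other cycles \emph{subtours}. We must eliminate all of them.

Let $Z$ be a subtour and $r(Z)=\sum_{i\in Z}r_i$. As $\nu(Z)=Z$, we have $\sigma(Z)=\{i-1:i\in Z\}$. By~\eqref{eq:tick},
\begin{equation}\label{eq:drift}
\sum_{i\in Z}(p_i-p_{\sigma(i)})=\sum_{i\in Z}(p_i-p_{i-1})\in(0,r(Z)] .
\end{equation}
A class contained in $Z$ contributes zero to the left side. So some class is \emph{split}, meaning that it has indices both inside and outside $Z$. Let $r^*$ be the least span of a split class. All spans are powers of two, so by~\eqref{eq:phase} the left side of~\eqref{eq:drift} is a multiple of $Mr^*$. It is positive, and therefore
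\[
r^*\le r(Z)/M .
\]
Choose $i\in Z$ and $j\notin Z$ in a split class of span $r^*$, and exchange $\sigma(i)$ and $\sigma(j)$. The result is again a rewiring. The exchange merges $Z$ with the cycle containing $j$ and changes two arcs of total span at most $2r(Z)/M$. Charge $2r_h/M$ to each $h\in Z$.

Repeat this step, always choosing a subtour with the fewest indices. Whenever an index is charged, it either joins the cycle through $N+1$ for good or moves into a subtour at least twice as large. Each index is thus charged at most $1+\log n\le\lambda$ times.
\end{proof}

\subsubsection{The binary system}
The classes of the encoding are the pairs $\kappa=(C,\varphi)$ of a cluster and a \emph{phase} $\varphi\in\{0,\dots,M-1\}$. We write $r_\kappa=r_C$, $a_\kappa=a_C$, and $\varphi_\kappa=\varphi$, and give each class a distinct identifier $\mathrm{id}_\kappa\in\{1,\dots,n^2M\}$.

For each class $\kappa=(C,\varphi)$ and each $v\in C$, there are two bits $\out_{v\kappa}$ and $\inn_{v\kappa}$. They state that the arc leaving or entering $v$ has class $\kappa$. Sums over $\kappa$ range over the classes whose cluster contains $v$. There are four groups of constraints.

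\smallskip\noindent\emph{(C1) Degrees.} We require $\sum_vs_v=\sum_vt_v=1$ and, for every $v$,
\[
\sum_\kappa\out_{v\kappa}=x_v-t_v,\qquad\sum_\kappa\inn_{v\kappa}=x_v-s_v .
\]

\noindent\emph{(C2) Time stamps.} Each vertex has an arrival stamp $\tau'_v$, a departure stamp $\tau_v$, and an auxiliary number $h_v$, each of $\lceil\log(2n^2)\rceil$ bits. Define the numbers $o_v=\sum_\kappa\out_{v\kappa}$, $\bar r_v=\sum_\kappa r_\kappa\out_{v\kappa}$, and $\bar\varphi_v=\sum_\kappa\varphi_\kappa\out_{v\kappa}$. We require
\[
\tau_v=\bar r_v(Mh_v+\bar\varphi_v),\qquad o_v(\tau'_v+1)\le\tau_v\le o_v\tau'_v+\bar r_v .
\]

\noindent\emph{(C3) Linking.} The two lists of records
\[
\Bigl(\sum_\kappa\mathrm{id}_\kappa\out_{v\kappa},\ \tau_v\Bigr)_{v\in V},\quad
\Bigl(\sum_\kappa\mathrm{id}_\kappa\inn_{v\kappa},\ \tau'_v\Bigr)_{v\in V}
\]
agree up to order.

\smallskip\noindent\emph{(C4) Certificates.} Each vertex has numbers $\alpha_v,\beta_v$ of $B+1$ bits and $y_v$ of $\lceil\log(M+1)\rceil$ bits. For $\kappa=(C,\varphi)$ and $v\in C$, define the numbers
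\begin{align*}
R_{v\kappa}&=\sum_{u\in C}K_C(v,u)\,(\inn_{u\kappa}\beta_u),\\
S_{v\kappa}&=\sum_{u\in C}K_C(u,v)\,(\out_{u\kappa}\alpha_u),\\
G_{v\kappa}&=\sum_{u\in C}e_C(v,u)K_C(v,u)\,(\inn_{u\kappa}\beta_u).
\end{align*}
The values relevant to $v$ are the numbers $R_v=\sum_\kappa\out_{v\kappa}R_{v\kappa}$, $S_v=\sum_\kappa\inn_{v\kappa}S_{v\kappa}$, and $G_v=\sum_\kappa\out_{v\kappa}G_{v\kappa}$. We require
\[
\alpha_vR_v\le4^B,\qquad\beta_vS_v\le4^B,\qquad\alpha_vG_v\ge4^By_v .
\]
For the tails and heads of each class, these are exactly the conditions~\eqref{eq:cert}.

\smallskip
The objective is
\begin{equation}\label{eq:obj}
f=\sum_v\sum_\kappa\out_{v\kappa}\Bigl(a_\kappa-\frac{r_\kappa}{M}(y_v-2\lambda)\Bigr).
\end{equation}
The term $2\lambda$ pays in advance for the patching. All products in the constraints and in $f$ are linearized by Lemma~\ref{lem:tools}(a).

\subsection{Output and Decoding}

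\begin{proof}[Proof of Theorem~\ref{thm:core}]
\emph{Size.} There are at most $WM$ pairs $(v,\kappa)$. Since $\log n\le M$, every number has $O(M)$ bits. Each pair needs a constant number of numbers and of products of a bit with a number, which is $O(M)$ variables. Here the products $\inn_{u\kappa}\beta_u$ and $\out_{u\kappa}\alpha_u$ are formed once and shared by all $v\in C$.

Each vertex also needs a constant number of products of two numbers and of slack numbers, which is $O(M^2)$ variables. By Lemma~\ref{lem:tools}(b), (C3) takes $O(nM\log n)$ variables. The total is $O(WM^2)$.

Apart from $O(WM)$ equations with coefficients $2^{O(M)}$, all equations have bounded coefficients. Lemma~\ref{lem:tools}(c) makes the former polynomially bounded at the cost of $O(WM^2)$ further variables. The claim about $Mf$ follows from~\eqref{eq:obj}.

\emph{Property (i).} Let $r_i=r_{C_i}$ and $p_0=0$. Let $p_i$ be the least multiple of $r_i$ that exceeds $p_{i-1}$. Then~\eqref{eq:tick} holds and $p_N<2n^2$. Give arc $i$ the class $(C_i,(p_i/r_i)\bmod M)$. Set $\tau_{v_{i-1}}=\tau'_{v_i}=p_i$ and $h_{v_{i-1}}=\lfloor p_i/(Mr_i)\rfloor$, and set the remaining stamps to zero. This satisfies (C1)--(C3).

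For each nonempty class, take the certificate of Lemma~\ref{lem:scaling} for its tails and heads, and set unused numbers to zero. Each vertex is a tail in at most one class and a head in at most one class. So these choices do not conflict, and (C4) holds.

The arcs of $\pi$ in a class form one of the bijections in Lemma~\ref{lem:scaling}. Summing over the classes and using~\eqref{eq:lower} gives
\[
f\le c(\pi)+\frac{1+(\log n+3)+2\lambda}{M}\sum_ir_i\le c(\pi)+\frac{4\lambda}{M}\sum_ir_i ,
\]
because $1+\log n\le\lambda$ and $3\le\lambda$.

\emph{Property (ii).} Take any solution. By (C1), the vertices with an outgoing class are the visited vertices other than the last one. Those with an incoming class are the visited vertices other than the first one. By (C3), there is a bijection $u\mapsto v$ between these two sets such that the outgoing class of $u$ is the incoming class of $v$ and $\tau_u=\tau'_v$. By (C2), the stamps strictly increase along the resulting arcs, so these arcs contain no cycle. They therefore form one path $(v_0,\dots,v_N)$ with the prescribed footprint.

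Put $p_i=\tau'_{v_i}$. By (C2), this is a clock. Let $C_i$, $a_i$, and $r_i$ be the cluster, ceiling, and span of arc $i$. In each class, compute a maximum-gain bijection from the tails to the heads. Together these bijections form a rewiring $\sigma$. By (C4) and Lemma~\ref{lem:scaling},
\[
\sum_ir_i\,e_{C_i}(v_{i-1},v_{\sigma(i)})\ge\sum_ir_i\,y_{v_{i-1}} .
\]
Apply Lemma~\ref{lem:clock} to obtain $\sigma'$. Each changed arc loses a gain of at most $M$, so
\[
\sum_ir_i\,e_{C_i}(v_{i-1},v_{\sigma'(i)})\ge\sum_ir_i\,(y_{v_{i-1}}-2\lambda).
\]
The arcs of $\sigma'$ form a path $\pi$ with the prescribed footprint. None of them is a loop, and arc $i$ has both endpoints in $C_i$. Thus~\eqref{eq:upper} yields
\[
c(\pi)\le\sum_i\Bigl(a_i-\frac{r_i}{M}(y_{v_{i-1}}-2\lambda)\Bigr)=f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale $c$ and $d$ so that $D=n/(2\lambda)$. For $k=0,\dots,\lambda-1$, apply Lemma~\ref{lem:cover} with $\delta_k=2^k/(2\lambda)$. The resulting sets have diameter at most $2^k<2n$, and we give them span and ceiling $2^k$. As $0\le c\le d$, this is a cluster system in which every arc inside a cluster fits that cluster. It has at most $n\lambda\le n^2$ clusters and volume $W\le n+2n\lambda$.

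We have $\delta_{\lambda-1}\ge D$. For an arc $(u,v)$, take the least $k$ with $d(u,v)\le\delta_k$. Either $k=0$ and $\delta_k=D/n$, or $\delta_k<2d(u,v)$. So the arc fits a cluster of span
\[
2^k=2\lambda\delta_k\le2\lambda\bigl(2d(u,v)+D/n\bigr).
\]

Choose $M=\lceil24\lambda^2/\eps\rceil$. Take $g$ copies of the system from Theorem~\ref{thm:core}, add the given equations, and sum the objectives. Each copy has $O(WM^2)=O(n\lambda^5/\eps^2)$ variables. Since $4\lambda/M\le\eps/(6\lambda)$, property (i) gives~\eqref{eq:main}. Property (ii) preserves all footprints, so the decoded paths satisfy the given equations. Finally, apply~\eqref{eq:qubo} with $c_0=gn^2$ and undo the rescaling.
\end{proof}

The scaling factors of Lemma~\ref{lem:scaling} are never computed during the translation. Like the path itself, they are found by the QUBO solver.

\section{Case Studies}\label{sec:cases}

We apply the encoding to the TSP and to the two problems studied in~\cite{rovara}. All variable counts below are proven worst-case bounds.

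\subsection{Case Study: Traveling Salesperson Problem}

\begin{corollary}\label{cor:tsp}
Let $0<\eps\le1$. In each case below, one can compute in polynomial time a sound QUBO formulation whose ground states decode to tours within relative error $\eps$ of the optimum. The number of variables is
\begin{enumerate}
\item[(a)] $O(\rho^2n\log^5n/\eps^2)$ if a metric $d$ with $c\le d\le\rho c$ is given, where $\rho=1$ for the metric TSP;
\item[(b)] $O(\rho^2n\log^2n/\eps^2)$ for arbitrary directed costs in $[1,\rho]$;
\item[(c)] $O(n\log^3n/\eps^2)$ for maximizing arbitrary nonnegative directed weights $w$, where $c=-w$.
\end{enumerate}
The running time is polynomial in the input size, $1/\eps$, and $\rho$.
\end{corollary}

\begin{proof}
Add a twin $s'$ of some vertex $s$, with the same costs and distances to and from all other vertices, and with cost and distance zero between $s$ and $s'$. Tours correspond to paths from $s$ to $s'$ through all vertices, which is a condition on the footprint. From now on $n$ counts the twin as well. Any tour serves as the known solution.

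(a) An optimal tour $\pi$ has $d(\pi)\ge D$. Theorem~\ref{thm:main} with accuracy $\eps/\rho$ gives $\min E\le c(\pi)+(\eps/\rho)d(\pi)\le(1+\eps)\OPT$.

(b) Divide the costs by $\rho$ and use the single cluster $V$ with span and ceiling $1$. A tour with $N$ arcs now costs at least $N/\rho$. Apply Theorem~\ref{thm:core} with $M=\lceil4\lambda\rho/\eps\rceil$, followed by~\eqref{eq:qubo} with $c_0=n$. The error is at most $\eps N/\rho\le\eps\,\OPT$.

(c) We may assume $w\neq0$. Rescale so that the largest weight is $n$. Then the maximum tour weight $w^*$ is at least $n$. Use $\lambda$ copies of the cluster $V$, with ceiling $0$ and spans $1,2,\dots,2^{\lambda-1}$. An arc of weight $w$ fits a cluster of span at most $1+2w$. So the spans along an optimal tour sum to at most $n+2w^*\le3w^*$. Apply Theorem~\ref{thm:core} with $W=O(n\lambda)$ and $M=\lceil12\lambda/\eps\rceil$, followed by~\eqref{eq:qubo} with $c_0=0$.
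\end{proof}

Because of soundness, the guarantee is not confined to ground states. In cases (a) and (b), a sample with energy at most $\gamma\min E$ decodes to a tour of cost at most $\gamma(1+\eps)\OPT$.

\subsection{Case Study: Sequential Ordering Problem}

The \emph{Sequential Ordering Problem} (SOP) asks for a cheapest path through all vertices that respects an acyclic set of precedence constraints $u\prec v$. Call a vertex a \emph{landmark} if it occurs in such a constraint.

\begin{corollary}
Suppose that a metric $d$ with $c\le d\le\rho c$ is given and that there are $q$ landmarks. Then the SOP has a sound formulation with $O(\rho^2(q+1)n\log^5n/\eps^2)$ variables and $\min E\le(1+\eps)\OPT$.
\end{corollary}

\begin{proof}
Cut the path at the landmarks into $g=q+1$ paths, of which the first and last may have no arcs. Let $s^j,t^j,x^j$ be their footprint bits. For all $v$, impose
\begin{gather*}
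s^{j+1}_v=t^j_v\quad(1\le j\le q),\qquad
t^{g}_v+\sum_{j=1}^{g}(x^j_v-t^j_v)=1,\\
\sum_{j=1}^qt^j_v=\begin{cases}1&\text{if $v$ is a landmark,}\\0&\text{otherwise.}\end{cases}
\end{gather*}
These equations say that the paths concatenate to one path through all vertices and that they meet exactly at the landmarks. The constraint $u\prec v$ becomes $\sum_{j\le q}j\,t^j_u<\sum_{j\le q}j\,t^j_v$. The slack numbers take $L=O(q^2\log n)$ bits. A topological order provides a feasible solution. Every path through all vertices has $d$-length at least $D$, so Theorem~\ref{thm:main} with accuracy $\eps/\rho$ proves the claim.
\end{proof}

\subsection{Case Study: Disjoint Paths Problem}

Suppose that $g$ pairs of distinct terminals must be joined by vertex-disjoint paths, and that a given set of vertices must be visited. We fix $s^j$ and $t^j$, require $\sum_jx^j_v\le1$ for all $v$, and require equality for the mandatory vertices. This takes $L\le n$ slack bits. A feasible solution is obtained by placing all mandatory nonterminal vertices on the first path.

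For dominated costs, Theorem~\ref{thm:main} gives a sound formulation with $O(gn\log^5n/\eps^2)$ variables. Every feasible $\Pi$ has fewer than $n$ arcs, so
\[
\min E\le c(\Pi)+\tfrac{\eps}{3}\bigl(2d(\Pi)+D\bigr).
\]

\subsection{Discussion}

Table~\ref{tab:compare} compares the encodings. For fixed $\eps$, the proposed one is within a polylogarithmic factor of the higher-order encodings while remaining quadratic. It is still subquadratic in $n$ for $\eps=n^{-\gamma}$ with any fixed $\gamma<1/2$.

\begin{table}[t]
\caption{Encodings of tours on $n$ vertices. The network encoding is stated for Hamiltonian cycles in graphs with $m$ arcs.}
\label{tab:compare}
\centering
\begin{tabular}{llcc}
\toprule
Encoding & Variables & QUBO & Ratio\\
\midrule
Position~\cite{lucas,rovara} & $\Omega(n^2)$ & yes & exact\\
Higher-order~\cite{glos} & $O(n\log n)$ & no & exact\\
Network~\cite{friedl} & $O(m\log^2n)$ & yes & exact\\
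\midrule
Proposed, metric & $O(n\log^5n/\eps^2)$ & yes & $1+\eps$\\
Proposed, costs in $[1,2]$ & $O(n\log^2n/\eps^2)$ & yes & $1+\eps$\\
Proposed, maximization & $O(n\log^3n/\eps^2)$ & yes & $1-\eps$\\
\bottomrule
\end{tabular}
\end{table}

The exponent of $n$ cannot be lowered unless the Exponential Time Hypothesis fails. Dinur's PCP theorem~\cite{dinur} and the linear-size reductions of Papadimitriou and Yannakakis~\cite{py91,py93} turn a 3-SAT formula with $m$ clauses into a TSP instance with distances 1 and 2 on $m\log^{O(1)}m$ vertices. For some constant $\eps_0>0$, a $(1+\eps_0)$-approximate tour decides the formula. Suppose that a sound formulation of this accuracy with $O(n^{1-\gamma})$ variables could be computed in polynomial time, for a fixed $\gamma>0$. Enumerating its assignments would solve 3-SAT in time $2^{o(m)}$, contrary to the hypothesis~\cite{ipz}.

The encoding has three limitations.
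\begin{itemize}
\item \emph{Accuracy}: It is approximate. For minimization, the error is relative only if the costs are comparable to a metric. In particular, it does not decide Hamiltonicity.
\item \emph{Constraints}: The decoder may change arcs. Of the constraints in~\cite{rovara}, it preserves those on endpoints, visited vertices, vertex-disjointness, and precedence. We make no claim about general constraints on edges or intermediate positions.
\item \emph{Scale}: The advantage is asymptotic. With the constants given here, the one-hot encoding is smaller at all sizes within reach of present devices. We also make no claim about the number of couplers or the convergence of particular solvers.
\end{itemize}

\section{Conclusion}\label{sec:conclusion}

This work showed that the metric TSP and several related pathfinding problems have QUBO formulations with a near-linear number of variables at every fixed accuracy. The encoding replaces the evaluation of individual arcs by scaling certificates for matchings. A clock guarantees that these matchings can be patched into paths at small cost. The translation is automatic and deterministic, and it exposes footprint bits to which further constraints can be attached, so it could serve as an additional encoding in frameworks such as~\cite{rovara}.

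Natural next steps are to reduce the logarithmic factors and the dependence on $\eps$, to treat costs of unbounded asymmetry, and to remove the dependence on the number of landmarks for the SOP.

\end{document}
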